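\documentclass[3p,10pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\brI}{\mathbf{I}}
\newcommand{\bfH}{\boldsymbol{H}}
\newcommand{\bfP}{\boldsymbol{P}}
\newcommand{\bfT}{\boldsymbol{T}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\varPhi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfPsi}{\boldsymbol{\varPsi}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
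\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Regular simplices, ordinary lines and elementary flats in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration is a finite set of points in a projective space. A line is ordinary if it contains exactly two of these points, and a flat is elementary if the points that it contains are linearly independent. Kelly proved that every noncoplanar complex configuration has an ordinary line. Fickus and Lake used triple products to show that the regular simplices in a doubly transitive equiangular tight frame, if there are any, form a block design. In this paper, we run that idea backwards. We regard the lines of a configuration as a design, replace the configuration with a tight frame, and use triple products to measure how far its collinear triples are from being regular simplices. In particular, we show that $N$ points in complex space, at most $M$ of which are coplanar, determine at least $N(N-M)/40$ ordinary lines. This answers a question of Basit, Dvir, Saraf and Wolf whose real case was settled by de Zeeuw. The underlying inequality is attained by several root systems. We then show that every complex configuration of rank at least $4(K-1)$ has an elementary flat with $K$ points. The previous bound was $4^{K-1}$, and no bound below $3K-2$ is possible.
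\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\bfPhi=(\bfphi_n)_{n\in\calN}$ consist of $N$ nonzero vectors over $\bbF\in\set{\bbR,\bbC}$, no two of them parallel, whose span has dimension $D$.
We call $\bfPhi$ a \textit{configuration} of \textit{rank} $D$, and picture it as $N$ points in a projective space of dimension $D-1$.
A \textit{flat} of $\bfPhi$ is the set of all indices whose vectors lie in a given subspace.
It is \textit{elementary} if these vectors are linearly independent, and an elementary flat with two members is an \textit{ordinary line}.
The Sylvester--Gallai theorem states that every real configuration with $D\geq3$ has an ordinary line.
This fails over $\bbC$, but Kelly~\cite{Kelly86}, answering a question of Serre, showed that it holds there once $D\geq4$.
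Two basic refinements of Kelly's theorem have lagged behind their real counterparts.

The first concerns the number of ordinary lines.
A planar configuration may have only linearly many~\cite{GreenT13}.
Basit, Dvir, Saraf and Wolf~\cite{BasitDSW19} showed that a complex configuration with $D\geq4$ has at least $\frac32N$ of them unless all but one of its points are coplanar.
They also obtained a quadratic bound when $D\geq5$ and no flat of rank $4$ holds too large a share of the points.
They asked whether a quadratic bound already holds when $D=4$ and no plane holds too large a share.
De Zeeuw~\cite{deZeeuw18} proved that it does when $\bbF=\bbR$.
To our knowledge, the complex case has remained open.

The second concerns larger elementary flats.
Building on work of Hansen~\cite{Hansen65}, Bonnice and Edelstein~\cite{BonniceE67} showed that a real configuration has an elementary flat with $K$ members whenever $D\geq2K-1$.
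Over $\bbC$, the first such threshold was found by Barak, Dvir, Wigderson and Yehudayoff~\cite{BarakDWY11}, and it was lowered to an exponential in $K$ by Dvir, Saraf and Wigderson~\cite{DvirSW14a}.
The best threshold that we know of is $D\geq4^{K-1}$, due to Geelen and Kroeker~\cite{GeelenK22}, whereas the standard examples only force $D\geq 3K-2$.

Our approach to both problems comes from the theory of \textit{equiangular tight frames} (ETFs).
The \textit{binder} of an ETF is the set of regular simplices that it contains, and these can be recognized by their \textit{triple products}~\cite{FickusJKM18}.
Fickus and Lake~\cite{FickusL23} observed that symmetries preserve triple products, and deduced that a nonempty binder of a doubly transitive ETF forms a \textit{balanced incomplete block design} (BIBD).
That is, every pair of its vectors lies in equally many short linear dependencies.
A configuration with no ordinary lines has a design of short dependencies from the outset, but it has neither symmetry nor a preferred inner product.

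In this paper, we supply the inner product and then let the design play the role of the symmetry group: it spreads one inequality about triple products evenly over all pairs.
Section~2 fixes notation and recalls how to replace a configuration with a tight frame.
In Section~3, we prove two inequalities for dependent triples (Lemma~\ref{lem.triple}), and identify the extremal configurations for the first with ETFs whose binders form BIBDs (Theorem~\ref{thm.etf}).
In Section~4, we use the second to bound the number of ordinary lines in a way that is exact for several root systems (Theorem~\ref{thm.balanced}).
This answers the question of~\cite{BasitDSW19} in a strong form: if at most $M$ of the points are coplanar then there are at least $\frac1{40}N(N-M)$ ordinary lines (Theorem~\ref{thm.lines}).
In Section~5, we lower the threshold for elementary flats from $4^{K-1}$ to $4(K-1)$ (Theorem~\ref{thm.flats}), and give a robust version of this fact (Theorem~\ref{thm.robust}).
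Each of these three bounds has the correct order of growth, but we do not determine the best constants.
In particular, the exact threshold for elementary flats is left between $3K-2$ and $4K-4$.

Several of our ingredients are known.
Tight position is due to Barthe~\cite{Barthe98} and Forster~\cite{Forster02}.
It is used in~\cite{DvirSW14b}, together with the fact that a short dependency forces a large inner product, to study locally correctable codes.
Linear bounds of the type in Theorem~\ref{thm.etf} go back to~\cite{DvirSW14a,BasitDSW19}, and de Borbon and Panov~\cite{deBorbonP25} derive a weighted inequality of this type from the frame potential.
Summing a polynomial over all pairs of lines is the method of Delsarte, Goethals and Seidel~\cite{DelsarteGS75}.
What we add is the quadratic inequality of Lemma~\ref{lem.triple}(b) and the greedy argument of Section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
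\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\calK\subseteq\calN$, we write $\bfPhi_\calK:=(\bfphi_n)_{n\in\calK}$ and let $\rank(\bfPhi_\calK)$ be the dimension of its span.
Flats of rank $2$ and $3$ are \textit{lines} and \textit{planes}, respectively.
Any two distinct indices of a configuration lie in exactly one line.
We let $T(\bfPhi)$ denote the number of ordinary lines of $\bfPhi$.
A configuration is \textit{balanced} if every subspace $\calV$ of its span contains at most $\frac ND\dim(\calV)$ of its vectors.

Every finitely generated field of characteristic zero embeds in $\bbC$, and such an embedding preserves ranks.
The bounds that we prove for complex configurations thus hold over any field of characteristic zero.

\subsection{Tight frames}

Given unit vectors $\bfPsi=(\bfpsi_n)_{n\in\calN}$ in a Hilbert space, we write
\begin{equation*}
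t(n_1,n_2):=\abs{\ip{\bfpsi_{n_1}}{\bfpsi_{n_2}}}^2 .
\end{equation*}
These vectors form a \textit{tight frame} for a space of dimension $D$ if $\sum_n\bfpsi_n^{}\bfpsi_n^*=\frac ND\brI$.
In this case $\sum_n\norm{\bfP\bfpsi_n}^2=\frac ND\rank(\bfP)$ for every orthogonal projection $\bfP$, and so a tight frame of pairwise nonparallel vectors is a balanced configuration.
A tight frame is an ETF if $t(n_1,n_2)$ takes a single positive value on distinct indices.
A \textit{regular simplex} is an ETF of $K$ vectors for a space of dimension $K-1$, and the common value of $t$ is then $(K-1)^{-2}$.

We need the first two Welch bounds.
The real case of the second is sharper than the complex one, and so we let $\kappa:=1$ when $\bbF=\bbR$ and $\kappa:=2$ when $\bbF=\bbC$.
The short proof is recalled in the appendix.

\begin{lemma}[\cite{Welch74,DelsarteGS75}]
\label{lem.welch}
If $N$ unit vectors form a tight frame for a space of dimension $D\geq2$ then
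\begin{equation*}
\sum_{n_1,n_2\in\calN}t(n_1,n_2)=\frac{N^2}{D},
\qquad
\sum_{n_1,n_2\in\calN}[t(n_1,n_2)]^2\geq\frac{(\kappa+2)N^2}{D(\kappa D+2)}.
\end{equation*}
\end{lemma}

\subsection{Tight models of configurations}

Not every configuration can be made tight by a change of basis and a rescaling of its vectors.
We can always do so if we allow weights and a mild degeneration.
The following definition records what survives.

\begin{definition}
\label{def.model}
A \textit{tight model} of a configuration $\bfPhi=(\bfphi_n)_{n\in\calN}$ consists of unit vectors $\bfPsi=(\bfpsi_n)_{n\in\calN}$ in a Hilbert space $\calH$ over $\bbF$ and positive weights $(w_n)_{n\in\calN}$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
$\sum_{n\in\calN}w_n^{}\bfpsi_n^{}\bfpsi_n^*=\brI$;
\item
$\rank(\bfPsi_\calK)\leq\rank(\bfPhi_\calK)$ for all $\calK\subseteq\calN$;
\item
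if $\bfPsi_\calK$ is linearly independent and $\bfphi_n=\sum_{k\in\calK}c_k\bfphi_k$ then $w_n\geq w_k$ whenever $c_k\neq0$;
\item
$\ip{\bfpsi_{n_1}}{\bfpsi_{n_2}}=0$ whenever $w_{n_1}\neq w_{n_2}$.
\end{enumerate}
Its \textit{dimension} is $\dim(\calH)$, which by (i) equals $\sum_{n\in\calN}w_n$.
\end{definition}

The next result combines the theorem of Barthe and Forster with the Harder--Narasimhan filtration.
We did not find it stated in this form, and so prove it in the appendix.

\begin{lemma}[cf.~\cite{Barthe98,Forster02}]
\label{lem.model}
Every configuration of rank $D$ has a tight model of dimension $D$.
If the configuration is balanced then it has such a model with $w_n=\frac DN$ for all $n$, and so $\bfPsi$ is a tight frame.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The triple products of collinear triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

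The triple product of unit vectors $\bfpsi_1,\bfpsi_2,\bfpsi_3$ is $\ip{\bfpsi_1}{\bfpsi_2}\ip{\bfpsi_2}{\bfpsi_3}\ip{\bfpsi_3}{\bfpsi_1}$.
As in~\cite{FickusJKM18,FickusL23}, three equiangular unit vectors form a regular simplex exactly when this number is $-\frac18$.
The triple product also controls dependent triples that are not equiangular.
To state how, let
\begin{equation}
\label{eq.g}
g(t):=(4t-1)(3-t)=-4t^2+13t-3 .
\end{equation}
This polynomial increases on $[0,1]$ from $g(0)=-3$ to $g(1)=6$, and it vanishes at $\frac14$.

\begin{lemma}
\label{lem.triple}
Let $\bfpsi_1,\bfpsi_2,\bfpsi_3$ be linearly dependent unit vectors, and let $t_1,t_2,t_3$ be $t(2,3)$, $t(3,1)$ and $t(1,2)$, respectively. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$t_1+t_2+t_3\geq\frac34$, with equality if and only if the vectors form a regular simplex.
\item
$g(t_1)+g(t_2)+g(t_3)\geq0$.
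\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the triple product, so that $\abs{\tau}=\sqrt{t_1t_2t_3}$.
The Gram matrix of the three vectors has determinant $1-(t_1+t_2+t_3)+2\operatorname{Re}(\tau)$, and this determinant is zero.
Thus
\begin{equation}
\label{eq.gram}
t_1+t_2+t_3+2\sqrt{t_1t_2t_3}\geq1 .
\end{equation}
Multiplying $t_1,t_2,t_3$ by a common factor in $(0,1]$, we can turn~\eqref{eq.gram} into an equality.
This does not increase the left-hand side of (a) or of (b), and it strictly decreases that of (a) unless the factor is $1$.
We may thus assume that $s+2p=1$, where $s:=t_1+t_2+t_3$ and $p:=\sqrt{t_1t_2t_3}$.

The inequality of arithmetic and geometric means gives $3p^{2/3}+2p\leq1$.
Hence $p\leq\frac18$ and $s\geq\frac34$.
Equality forces $t_1=t_2=t_3=\frac14$, and then $\tau=-\frac18$.
Conversely, a regular simplex has $t_1=t_2=t_3=\frac14$.
This proves (a).

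For (b), let $e:=t_1t_2+t_2t_3+t_3t_1$.
The inequality $(a+b+c)^2\geq3(ab+bc+ca)$ gives $e^2\geq3p^2s\geq\frac94p^2$, and so $e\geq\frac32p$.
Since $s=1-2p$,
\begin{equation*}
g(t_1)+g(t_2)+g(t_3)
=-4(s^2-2e)+13s-9
=8e-10p-16p^2
\geq2p(1-8p)
\geq0 .\qedhere
\end{equation*}
\end{proof}

Now let $\bfPsi$ be a tight model of $\bfPhi$, and let $\calK$ be a line of $\bfPhi$ with $K\geq3$ members.
By Definition~\ref{def.model}(ii), any three vectors of $\bfPsi_\calK$ are linearly dependent.
Every pair in $\calK$ lies in exactly $K-2$ triples in $\calK$, and so summing Lemma~\ref{lem.triple} over these triples gives
\begin{equation}
\label{eq.line}
\sum_{\substack{n_1,n_2\in\calK\\n_1\neq n_2}}\bigl[t(n_1,n_2)-\tfrac14\bigr]\geq0,
\qquad
\sum_{\substack{n_1,n_2\in\calK\\n_1\neq n_2}}g(t(n_1,n_2))\geq0 .
\end{equation}
The first of these inequalities recovers a known bound~\cite{DvirSW14a,BasitDSW19}, and shows that its extremal cases are objects of the kind studied in~\cite{FickusL23}:

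\begin{theorem}
\label{thm.etf}
Let $\bfPhi$ be a balanced configuration of rank $D\geq2$ with no ordinary lines, and let $\bfPsi$ be the tight frame of Lemma~\ref{lem.model}.
Then $D\leq\frac{4N}{N+3}$.
Equality holds if and only if $\bfPsi$ is an ETF whose binder forms a BIBD with blocks of size $3$.
\end{theorem}

\begin{proof}
The lines partition the pairs of distinct indices.
By Lemma~\ref{lem.welch} and~\eqref{eq.line}, $\frac{N^2}D\geq N+\frac14N(N-1)$, which is the stated bound.
If equality holds then every collinear triple yields a regular simplex, and so $t(n_1,n_2)=\frac14$ whenever $n_1\neq n_2$.
Thus $\bfPsi$ is an ETF, every member of its binder has size $3$, and every pair lies in such a member.
This member is unique.
Indeed, if $K$ vectors of $\bfPsi$ lie in a space of dimension $2$ then their Gram matrix has trace $K$ and rank at most $2$, which gives $K+\frac14K(K-1)\geq\frac12K^2$, that is, $K\leq3$.
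Conversely, an ETF that contains a $3$-vector regular simplex has $t(n_1,n_2)=\frac14$ whenever $n_1\neq n_2$, and so gives equality.
\end{proof}

\begin{example}
\label{ex.monomial}
Let $D,m\geq3$, and let $(\bfdelta_i)_{i=1}^D$ be the standard basis of $\bbC^D$.
The \textit{monomial configuration} $\bfPhi_{D,m}$ consists of the $m\binom D2$ vectors $\frac1{\sqrt2}(\bfdelta_i-\zeta\bfdelta_j)$ where $i<j$ and $\zeta^m=1$.
It is a tight frame, and two of its vectors form an ordinary line if and only if their supports are disjoint.
In particular, $\bfPhi_{3,m}$ has no ordinary lines.
The \textit{Hesse configuration} $\bfPhi_{3,3}$ has $N=9$ and so gives equality in Theorem~\ref{thm.etf}.
It is a doubly transitive ETF, and its binder is the affine plane of order $3$, as in Theorem~4.5 of~\cite{FickusL23}.

Meanwhile, $\bfPhi_{4,m}$ is a balanced configuration of $N=6m$ points with exactly $3m^2=\frac1{12}N^2$ ordinary lines.
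Finally, a direct sum of $K-1$ Hesse configurations has rank $3(K-1)$.
An elementary flat of it contains at most one point from each summand, and so has fewer than $K$ members.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ordinary lines of a configuration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The bound of Theorem~\ref{thm.etf} tends to $4$ as $N$ grows, and this is why rank $4$ is the delicate case.
There, the first inequality of~\eqref{eq.line} only produces $\frac32N$ ordinary lines.
A large configuration that came close to this count would resemble a large ETF for $\bbF^4$ whose binder is a triple system.
But an equiangular system in $\bbF^4$ cannot be large.
The second inequality of~\eqref{eq.line} turns this observation into a count.

\begin{theorem}
\label{thm.balanced}
Every balanced configuration $\bfPhi$ of $N$ vectors of rank $D\geq2$ satisfies
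\begin{equation}
\label{eq.balanced}
T(\bfPhi)\geq N+\frac{N^2}{6}\biggl[3-\frac{13}{D}+\frac{4(\kappa+2)}{D(\kappa D+2)}\biggr].
\end{equation}
When $D=4$, this bound is $N+\frac1{40}N^2$ if $\bbF=\bbC$, and is $N+\frac1{24}N^2$ if $\bbF=\bbR$.
\end{theorem}

\begin{proof}
Let $\bfPsi$ be the tight frame of Lemma~\ref{lem.model}, and sum $g(t(n_1,n_2))$ over all $(n_1,n_2)\in\calN\times\calN$.
The diagonal contributes $Ng(1)=6N$.
Each of the $2T(\bfPhi)$ ordered pairs that form an ordinary line contributes at least $g(0)=-3$.
By~\eqref{eq.line}, every other line contributes a nonnegative amount.
Combining this with~\eqref{eq.g} and Lemma~\ref{lem.welch} gives
\begin{equation*}
6N-6T(\bfPhi)
\leq\sum_{n_1,n_2\in\calN}g(t(n_1,n_2))
\leq N^2\biggl[-\frac{4(\kappa+2)}{D(\kappa D+2)}+\frac{13}{D}-3\biggr],
\end{equation*}
which rearranges to~\eqref{eq.balanced}.
When $D=4$, the bracket in~\eqref{eq.balanced} is $\frac3{20}$ for $\kappa=2$ and $\frac14$ for $\kappa=1$.
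\end{proof}

\begin{example}
\label{ex.roots}
Consider a tight frame in which $t(n_1,n_2)\in\set{0,\frac14}$ for $n_1\neq n_2$, and whose set of one-dimensional spans is closed under the reflections in its vectors.
Every nonorthogonal pair then lies in a regular simplex, while every orthogonal pair is an ordinary line.
By tightness, each vector is nonorthogonal to $4(\frac ND-1)$ others, and so there are $\frac12N(N+3-\frac{4N}D)$ ordinary lines.
The root lines of the following reflection groups are of this type~\cite{LehrerT09}:
\begin{equation*}
\begin{array}{lccccc}
\text{group}&\bbF&D&N&T(\bfPhi)&\text{bound~\eqref{eq.balanced}}\\
D_4&\bbR&4&12&18&18\\
E_6&\bbR&6&36&270&270\\
E_7&\bbR&7&63&945&945\\
E_8&\bbR&8&120&3780&3780\\
G(3,3,4)&\bbC&4&18&27&26.1\\
G_{33}&\bbC&5&45&270&270\\
G_{34}&\bbC&6&126&2835&2835
\end{array}
\end{equation*}
Thus~\eqref{eq.balanced} is attained over both fields.
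For $\bbF=\bbC$ and $D=4$, it is attained after rounding by $\bfPhi_{4,3}$.
\end{example}

An unbalanced configuration of rank $4$ has a heavy line or a heavy plane, and either one produces ordinary lines directly.
This gives our first main result:

\begin{theorem}
\label{thm.lines}
Let $\bfPhi$ be a complex configuration of $N$ vectors of rank at least $4$, and let $M$ be the size of its largest plane. Then
\begin{equation*}
T(\bfPhi)\geq\tfrac1{40}N(N-M).
\end{equation*}
In particular, if $\alpha<1$ and no plane contains more than $\alpha N$ of the points then $T(\bfPhi)\geq\frac{1-\alpha}{40}N^2$.
For real configurations, $40$ may be replaced with $24$.
\end{theorem}

\begin{proof}
A generic linear map into $\bbF^4$ is injective on the span of every four vectors of $\bfPhi$, and so preserves its lines and planes.
We may thus assume that $D=4$.
If $\bfPhi$ is balanced then the result follows from Theorem~\ref{thm.balanced}.
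So assume that it is not.
A one-dimensional subspace contains at most $1\leq\frac14N$ of its vectors.
Hence either $M>\frac34N$, or else $M\leq\frac34N$ and some line has $L>\frac12N$ members.

In the first case, fix a plane with $M$ members and a point $y$ outside of it.
The $M$ lines that join $y$ to the points of this plane are distinct, and each meets the plane only once.
Each of the other $N-M-1$ outside points lies on at most one of them.
More than $2M-N>\frac12N$ of these lines are therefore ordinary.
Different choices of $y$ give different ordinary lines, and so $T(\bfPhi)\geq\frac12N(N-M)$.

In the second case, fix a point $y$ outside of the line with $L$ members.
The $L$ lines that join $y$ to the points of this line lie in one plane, and that plane contains at most $M-L-1$ further points.
More than $2L-M>N-M$ of these lines are therefore ordinary.
Summing over the $N-L\geq N-M$ choices of $y$ gives $T(\bfPhi)\geq(N-M)^2\geq\frac14N(N-M)$.
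\end{proof}

The dependence on $N$ and $M$ here cannot be improved.
When $M\leq\frac35N$, this is because there are fewer than $\frac12N^2$ lines in all.
For the remaining range, take $\bfPhi_{3,m}$ and add at least one and at most $2m$ points outside of its plane.
Then $M=3m$, and every ordinary line contains one of the $N-M$ new points, so that $T(\bfPhi)\leq N(N-M)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The elementary flats of a configuration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now build an elementary flat one point at a time.
A point $y$ fails to extend a given elementary flat when the flat that they generate contains a further point $z$.
By Lemma~\ref{lem.triple}(a), this can only happen if, in a tight model, $y$ is correlated with $z$, or one of them is correlated with the given flat.
Tightness limits the total amount of correlation of both kinds.
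We keep track of it with a score that drops by a bounded amount at each step.

\subsection{Admissible sets and their scores}

In this subsection and the next, we fix a configuration $\bfPhi$ and a tight model of it of dimension $H$.
We say that $\calG\subseteq\calN$ is \textit{admissible} if it is a flat of $\bfPhi$ and $\bfPsi_\calG$ is linearly independent.
By Definition~\ref{def.model}(ii), an admissible set is an elementary flat.
For any such $\calG$, let $\bfP_\calG$ be the orthogonal projection onto the span of $\bfPsi_\calG$, and let
\begin{equation*}
\mu_\calG(n):=w_n\bigl(\tfrac38-\norm{\bfP_\calG\bfpsi_n}^2\bigr).
\end{equation*}
The \textit{classes} of $\calG$ are the parts of the partition of $\calN\backslash\calG$ in which $y$ and $z$ are equivalent when $\bfPhi_{\calG\cup\set{y}}$ and $\bfPhi_{\calG\cup\set{z}}$ have the same span.
Let $\calU(\calG)$ be the set of all $n\in\calN\backslash\calG$ for which $\calG\cup\set{n}$ is admissible.
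Thus $n\in\calU(\calG)$ if and only if $\set{n}$ is a class and $\bfpsi_n$ is not in the span of $\bfPsi_\calG$.

\begin{lemma}
\label{lem.pair}
Let $y$ and $z$ be distinct members of a class of an admissible set $\calG$, and assume that $\mu_\calG(y)+\mu_\calG(z)>0$.
Then $w_y=w_z$, neither $\bfpsi_y$ nor $\bfpsi_z$ lies in the span of $\bfPsi_\calG$, and
\begin{equation*}
\mu_\calG(y)+\mu_\calG(z)\leq w_y\,t(y,z).
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that $w_y<w_z$.
The vector $\bfphi_y$ is a linear combination of $\bfPhi_{\calG\cup\set{z}}$, and the coefficient of $\bfphi_z$ is nonzero since $\calG$ is a flat.
By Definition~\ref{def.model}(iii), $\bfPsi_{\calG\cup\set{z}}$ is linearly dependent.
Thus $\norm{\bfP_\calG\bfpsi_z}=1$, and so $\mu_\calG(y)+\mu_\calG(z)\leq\frac38w_y-\frac58w_z<0$, a contradiction.
By symmetry, $w_y=w_z$.
Our assumption now reads $\norm{\bfP_\calG\bfpsi_y}^2+\norm{\bfP_\calG\bfpsi_z}^2<\frac34$, which gives the second claim.

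The third claim equates to
\begin{equation}
\label{eq.pair}
\norm{\bfP_\calG\bfpsi_y}^2+\norm{\bfP_\calG\bfpsi_z}^2+t(y,z)\geq\tfrac34 .
\end{equation}
This is clear if $\bfpsi_y$ and $\bfpsi_z$ are parallel.
Otherwise, Definition~\ref{def.model}(ii) gives $\rank(\bfPsi_{\calG\cup\set{y,z}})\leq\#(\calG)+1$, and so $\Span\set{\bfpsi_y,\bfpsi_z}$ contains a unit vector $\bfu$ in the span of $\bfPsi_\calG$.
Since $\abs{\ip{\bfu}{\bfpsi_n}}\leq\norm{\bfP_\calG\bfpsi_n}$ for all $n$, applying Lemma~\ref{lem.triple}(a) to $\bfu,\bfpsi_y,\bfpsi_z$ gives~\eqref{eq.pair}.
\end{proof}

For any $\mu:\calN\rightarrow\bbR$ and any nonempty $\calC\subseteq\calN$, define
\begin{equation*}
\val_\mu(\calC):=
\begin{cases}
\mu(n),&\calC=\set{n},\\
\min\bigl\{0,\ \max\set{\mu(y)+\mu(z): y,z\in\calC,\ y\neq z}\bigr\},&\#(\calC)\geq2 .
\end{cases}
\end{equation*}
The \textit{score} of an admissible set $\calG$ is $\sigma(\calG):=\sum_{\calC}\val_{\mu_\calG}(\calC)$, where $\calC$ ranges over the classes of $\calG$.
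A class with several members earns nothing, since it cannot be used to extend $\calG$.
It is moreover penalized when its members are close to the span of $\bfPsi_\calG$, since it can then absorb a further point without being correlated with it.

The empty set is admissible and all of its classes are singletons.
Also, for any admissible $\calG$, a class can only have positive value if it is $\set{n}$ for some $n\in\calU(\calG)$.
Thus
\begin{equation}
\label{eq.score}
\sigma(\emptyset)=\tfrac38H,
\qquad
\sigma(\calG)\leq\tfrac38\sum_{n\in\calU(\calG)}w_n .
\end{equation}

\subsection{Extending an admissible set}

\begin{lemma}
\label{lem.step}
If $\calG$ is admissible and $\sigma(\calG)>0$ then some $x\in\calU(\calG)$ satisfies $\sigma(\calG\cup\set{x})>\sigma(\calG)-\frac32$.
\end{lemma}

\begin{proof}
Let $\calU:=\calU(\calG)$, which is nonempty by~\eqref{eq.score}.
For $x\in\calU$, let $\nu_x:=\mu_{\calG\cup\set{x}}$.
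For $y\in\calU$ and $z\in\calN\backslash(\calG\cup\set{y})$, we say that $x\in\calU\backslash\set{y,z}$ \textit{joins} $(y,z)$ if $y$ and $z$ lie in the same class of $\calG\cup\set{x}$.
Let $J(y,z)$ be the number of such $x$.
Writing $[a]_+:=\max\set{a,0}$, the \textit{cost} of $x\in\calU$ is
\begin{equation*}
c(x):=\sum_{(y,z)\text{ joined by }x}\frac{[\nu_x(y)+\nu_x(z)]_+}{J(y,z)} .
\end{equation*}
We show that $c(x)\leq1$ for some $x\in\calU$, and that for every $x\in\calU$,
\begin{equation}
\label{eq.drop}
\sigma(\calG\cup\set{x})>\sigma(\calG)-1-\tfrac12c(x).
\end{equation}

For the first claim, suppose that $x$ joins $(y,z)$ and $\nu_x(y)+\nu_x(z)>0$.
By Lemma~\ref{lem.pair} applied to $\calG\cup\set{x}$, the sequence $\bfPsi_{\calG\cup\set{x,y}}$ is linearly independent and $\nu_x(y)+\nu_x(z)\leq w_yt(y,z)$.
The vector $\bfphi_z$ is a linear combination of $\bfPhi_{\calG\cup\set{x,y}}$.
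The coefficient of $\bfphi_x$ in it is nonzero, since $\calG\cup\set{y}$ is a flat that does not contain $z$.
By Definition~\ref{def.model}(iii), $w_x\leq w_z$.
Thus $w_x[\nu_x(y)+\nu_x(z)]_+\leq w_yw_zt(y,z)$ whenever $x$ joins $(y,z)$.
Each pair $(y,z)$ is joined by exactly $J(y,z)$ points $x$, and so Definition~\ref{def.model}(i) gives
\begin{equation*}
\sum_{x\in\calU}w_xc(x)
\leq\sum_{y\in\calU}w_y\sum_{z\in\calN}w_zt(y,z)
=\sum_{y\in\calU}w_y .
\end{equation*}
Hence $c(x)\leq1$ for some $x\in\calU$.

To prove~\eqref{eq.drop}, fix $x\in\calU$ and write $\mu:=\mu_\calG$ and $\nu:=\nu_x$.
We call the classes of $\calG$ \textit{old} and those of $\calG\cup\set{x}$ \textit{new}.
Since $\bfP_{\calG\cup\set{x}}-\bfP_\calG$ is a projection of rank one, we have $\nu\leq\mu$, and Definition~\ref{def.model}(i) gives $\sum_n[\mu(n)-\nu(n)]=1$.
Replacing $\mu$ with $\nu$ lowers the value of a set $\calC$ by at most $\sum_{n\in\calC}[\mu(n)-\nu(n)]$.
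Moreover, the old class $\set{x}$ has $\val_\nu(\set{x})=-\frac58w_x<0$.
Therefore
\begin{equation*}
\sum_{\text{old }\calC\neq\set{x}}\val_\nu(\calC)>\sigma(\calG)-1 .
\end{equation*}
Every new class is a union of old classes, and every old class other than $\set{x}$ lies in exactly one new class.
It thus suffices to show that every new class $\calD$ satisfies
\begin{equation}
\label{eq.merge}
\sum_{\text{old }\calC\subseteq\calD}\val_\nu(\calC)
\leq\val_\nu(\calD)+\frac12\sum_{y\in\calY}\,\sum_{z\in\calD\backslash\set{y}}\frac{[\nu(y)+\nu(z)]_+}{J(y,z)},
\qquad
\calY:=\calD\cap\calU ,
\end{equation}
since summing~\eqref{eq.merge} over all new classes then gives~\eqref{eq.drop}.

The inequality~\eqref{eq.merge} is trivial if $\calD$ is a single old class, so assume that it contains at least two.
Let $n_1$ and $n_2$ be distinct members of $\calD$ at which $\nu$ takes its largest and second largest values, respectively.

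First suppose that $\nu(n_1)+\nu(n_2)<0$, so that $\val_\nu(\calD)=\nu(n_1)+\nu(n_2)$ and $\nu$ is negative on $\calD\backslash\set{n_1}$.
Any old class in $\calD$ that contains neither $n_1$ nor $n_2$ has value at most $0$.
If one old class contains both then its value is $\nu(n_1)+\nu(n_2)$.
Otherwise, the old classes of $n_1$ and $n_2$ have values at most $\nu(n_1)$ and $\nu(n_2)$, respectively.
In either case~\eqref{eq.merge} holds.

Now suppose that $\nu(n_1)+\nu(n_2)\geq0$, so that $\val_\nu(\calD)=0$.
Any old class in $\calD$ that is not of the form $\set{y}$ with $y\in\calY$ has value at most $0$.
Indeed, it either has several members, or is $\set{z}$ where $\bfpsi_z$ lies in the span of $\bfPsi_\calG$.
In particular, \eqref{eq.merge} holds when $Y:=\#(\calY)$ is zero.

For the other values of $Y$, we compute $J(y,z)$ for $y\in\calY$ and $z\in\calD\backslash\set{y}$.
The flat generated by $\calG\cup\set{y,z}$ has rank $\#(\calG)+2$, and so equals $\calG\cup\set{x}\cup\calD$.
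A member of $\calU\backslash\set{y,z}$ joins $(y,z)$ if and only if it lies in this flat, and this flat meets $\calU$ in $\set{x}\cup\calY$.
Thus $J(y,z)=Y-1$ if $z\in\calY$, and $J(y,z)=Y$ otherwise.

When $Y\geq2$, the left-hand side of~\eqref{eq.merge} is at most
\begin{equation*}
\sum_{y\in\calY}\nu(y)
=\frac12\sum_{y\in\calY}\,\sum_{z\in\calY\backslash\set{y}}\frac{\nu(y)+\nu(z)}{Y-1},
\end{equation*}
and this is at most its right-hand side.

Finally, let $\calY=\set{y}$, and choose an old class $\calC\subseteq\calD$ other than $\set{y}$.
The left-hand side of~\eqref{eq.merge} is at most $\nu(y)+\val_\nu(\calC)$.
If $\calC=\set{z}$ then $\bfpsi_z$ lies in the span of $\bfPsi_\calG$, and so Lemma~\ref{lem.pair} applied to $\calG\cup\set{x}$ gives $\nu(y)+\nu(z)\leq0$.
Otherwise, take distinct $z_1,z_2\in\calC$ that maximize $a:=\nu(z_1)+\nu(z_2)$.
Then
\begin{equation*}
\nu(y)+\val_\nu(\calC)
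=\nu(y)+\min\set{0,a}
\leq\nu(y)+\tfrac12a
\leq\tfrac12[\nu(y)+\nu(z_1)]_++\tfrac12[\nu(y)+\nu(z_2)]_+ .
\end{equation*}
Since $J(y,z_1)=J(y,z_2)=1$, this gives~\eqref{eq.merge}.
\end{proof}

\begin{lemma}
\label{lem.iterate}
If $K$ is an integer with $1\leq K\leq\frac14H$ then there is an admissible set $\calG$ with $K$ members such that $\sum_{n\in\calU(\calG)}w_n>H-4K$.
\end{lemma}

\begin{proof}
Start from the empty set, whose score is $\frac38H$, and apply Lemma~\ref{lem.step} repeatedly.
After $k<K$ steps the score is at least $\frac38H-\frac32k>0$, and so another step is possible.
After $K$ steps it exceeds $\frac38(H-4K)$, and the result follows from~\eqref{eq.score}.
\end{proof}

\subsection{Elementary flats of linear size}

Our second main result is now immediate.
When $K=2$, it is Kelly's theorem.

\begin{theorem}
\label{thm.flats}
For any $K\geq2$, every complex configuration of rank at least $4(K-1)$ has an elementary flat with $K$ members.
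There are complex configurations of rank $3(K-1)$ that have none.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.model}, such a configuration has a tight model of dimension $H\geq4(K-1)$.
By Lemma~\ref{lem.iterate}, there is an admissible set $\calG$ with $K-1$ members for which $\calU(\calG)$ is nonempty.
Adding any member of $\calU(\calG)$ to $\calG$ yields the required flat.
The second claim is shown in Example~\ref{ex.monomial}.
\end{proof}

The papers~\cite{BarakDWY11,DvirSW14a} also consider a robust form of this problem.
They bound the rank of a configuration in which, for every $K$ independent points, at least $\delta N$ of the points fail to extend them to a larger elementary flat.
The bound of~\cite{DvirSW14a} is exponential in $K$.
The next result shows that this rank is less than $10K/\delta$.

\begin{theorem}
\label{thm.robust}
Let $K\geq1$, and let $\bfPhi$ be a complex configuration of $N$ vectors of rank $D\geq8K$.
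Then $\bfPhi$ has an elementary flat $\calG$ with $K$ members such that $\calG\cup\set{n}$ is an elementary flat with $K+1$ members for all but fewer than $\frac{10K}{D}N$ indices $n\in\calN$.
\end{theorem}

\begin{proof}
Take a tight model of dimension $D$, and let $\calS:=\set{n\in\calN: w_n\geq\frac D{2N}}$.
By Definition~\ref{def.model}(iv), restricting the model to $\calS$ gives a tight model of $\bfPhi_\calS$ whose dimension is $\sum_{n\in\calS}w_n\geq\frac12D\geq4K$.
Apply Lemma~\ref{lem.iterate} to it, obtaining $\calG\subseteq\calS$ and $\calU:=\calU(\calG)\subseteq\calS$.
The set $\calS\backslash\calU$ has total weight less than $4K$, and so has fewer than $\frac{8K}DN$ members.
The set $\calZ:=\set{z\in\calS:\norm{\bfP_\calG\bfpsi_z}=1}$ has total weight at most $K$, and so has at most $\frac{2K}DN$ members.

By Definition~\ref{def.model}(iii), if $\calK\subseteq\calS$ and $\bfPsi_\calK$ is linearly independent then every vector of $\bfPhi$ in the span of $\bfPhi_\calK$ is indexed by a member of $\calS$.
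Thus $\calG$, and $\calG\cup\set{n}$ for every $n\in\calU$, are elementary flats of the whole configuration $\bfPhi$.

Now let $y\in\calN\backslash\calS$.
By Definition~\ref{def.model}(iv), $\bfPsi_{\calG\cup\set{y}}$ is linearly independent.
So $\calG\cup\set{y}$ is an elementary flat unless the class of $y$, taken in $\bfPhi$, has another member $z$.
Since $\bfphi_z$ is not parallel to $\bfphi_y$, its expansion in $\bfPhi_{\calG\cup\set{y}}$ involves some member of $\calG$.
By Definition~\ref{def.model}(iii), any such $z$ thus lies in $\calS$.
Then $w_y<w_z$, and the same property applied to the expansion of $\bfphi_y$ in $\bfPhi_{\calG\cup\set{z}}$ forces $z\in\calZ$.
A class that contains such a $y$ therefore contains no other index outside of $\calS$, and it contains a member of $\calZ$.
The number of $y\in\calN\backslash\calS$ that fail to extend $\calG$ is thus at most $\#(\calZ)\leq\frac{2K}DN$.
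\end{proof}

In a direct sum of Hesse configurations, every elementary flat with $K$ members rules out exactly $\frac{3K}DN$ indices.
Theorem~\ref{thm.robust} is thus sharp up to a constant factor.

Two questions about constants remain.
Theorem~\ref{thm.flats} places the least rank that forces an elementary flat with $K$ members between $3K-2$ and $4K-4$, and these bounds agree only when $K=2$.
Is the lower one correct?
The constant $4$ in our argument comes from the value $\frac14$ that $t$ takes on a regular simplex of three vectors, and so closing this gap seems to require a further idea.
Similarly, Theorem~\ref{thm.balanced} and Example~\ref{ex.monomial} show that the least possible value of $T(\bfPhi)/N^2$, over large balanced complex configurations of rank $4$, lies between $\frac1{40}$ and $\frac1{12}$.
Are the monomial configurations $\bfPhi_{4,m}$ asymptotically optimal?

\appendix

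\section{Proof of Lemma~\ref{lem.welch}}

Tightness gives $\sum_{n_2}t(n_1,n_2)=\frac ND$ for each $n_1$, and so the first claim.
The operators $\bfpsi_n^{}\bfpsi_n^*-\frac1D\brI$ lie in the real Hilbert space of self-adjoint operators of trace zero, which has dimension $\frac12(D-1)(\kappa D+2)$.
Their Gram matrix has entries $t(n_1,n_2)-\frac1D$ and trace $N(1-\frac1D)$.
The squared Frobenius norm of a positive semidefinite matrix is at least the square of its trace divided by its rank.
Thus
\begin{equation*}
\sum_{n_1,n_2\in\calN}[t(n_1,n_2)]^2-\frac{N^2}{D^2}
=\sum_{n_1,n_2\in\calN}\bigl[t(n_1,n_2)-\tfrac1D\bigr]^2
\geq\frac{2(D-1)N^2}{D^2(\kappa D+2)},
\end{equation*}
which rearranges to the second claim.

\section{Proof of Lemma~\ref{lem.model}}

We first prove the theorem of Barthe and Forster in the form that we need.
Let $\bfv_1,\dotsc,\bfv_R$ be nonzero, possibly parallel vectors in a Hilbert space of dimension $d$.
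Assume that every subspace $\calV$ with $0<\dim(\calV)<d$ contains fewer than $\frac Rd\dim(\calV)$ of them.
We claim that there is an invertible $\bfT$ for which the vectors $\bfT\bfv_r/\norm{\bfT\bfv_r}$ form a tight frame.
This is trivial when $d=1$, so let $d\geq2$.

Consider $f(\bfT):=\sum_r\log\norm{\bfT\bfv_r}$ on the operators with $\abs{\det(\bfT)}=1$.
By the polar decomposition, every value of $f$ is of the form $f(\exp(s\bfH))$ where $s\geq0$ and $\bfH$ is self-adjoint with trace zero and norm one.
Suppose that such values are bounded above along a sequence with $s\rightarrow\infty$.
Passing to a subsequence, we may assume that the eigenvalues of $\bfH$ converge to $\lambda_1\geq\dotsb\geq\lambda_d$, and that corresponding orthonormal eigenvectors converge to $\bfe_1,\dotsc,\bfe_d$.
The $\lambda_j$ sum to zero and are not all equal.
Let $j(r)$ be the least $j$ with $\ip{\bfe_j}{\bfv_r}\neq0$.
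For $j<d$, any $\bfv_r$ with $j(r)>j$ lies in a fixed subspace of dimension $d-j$, and so $\#\set{r:j(r)\leq j}>\frac{R}{d}j$.
Therefore
\begin{align*}
\liminf\frac{f(\exp(s\bfH))}{s}
\geq\sum_{r=1}^R\lambda_{j(r)}
&=R\lambda_d+\sum_{j=1}^{d-1}(\lambda_j-\lambda_{j+1})\,\#\set{r:j(r)\leq j}\\
&>\frac Rd\biggl[d\lambda_d+\sum_{j=1}^{d-1}j(\lambda_j-\lambda_{j+1})\biggr]
=0,
\end{align*}
a contradiction.
Hence $f$ attains its minimum at some $\bfT$.
Let $\bfu_r:=\bfT\bfv_r/\norm{\bfT\bfv_r}$.
Differentiating $f(\exp(s\bfH)\bfT)$ at $s=0$ gives $\sum_r\ip{\bfu_r}{\bfH\bfu_r}=0$ for every self-adjoint $\bfH$ of trace zero.
Thus $\sum_r\bfu_r^{}\bfu_r^*$ is a multiple of $\brI$, as claimed.

Now let $\calE$ be the span of a configuration $\bfPhi$ of rank $D$.
We define subspaces $\set{\boldsymbol0}=\calW_0\subsetneq\calW_1\subsetneq\dotsb\subsetneq\calW_I=\calE$ recursively.
Given $\calW_{i-1}\neq\calE$, choose $\calW_i\supsetneq\calW_{i-1}$ so as to maximize
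\begin{equation*}
A_i:=\frac{\#(\calN_i)}{\dim(\calW_i)-\dim(\calW_{i-1})},
\qquad
\calN_i:=\set{n\in\calN:\bfphi_n\in\calW_i\backslash\calW_{i-1}},
\end{equation*}
and subject to this, so as to have minimal dimension.
Each $A_i$ is positive since $\bfPhi$ spans $\calE$.
Also $A_{i+1}\leq A_i$, since otherwise $\calW_{i+1}$ would have been a better choice than $\calW_i$.

By the minimality of its dimension, the images of $\bfPhi_{\calN_i}$ in $\calW_i/\calW_{i-1}$ satisfy the hypothesis of the claim above.
This quotient thus has an inner product for which the normalized images $(\bfpsi_n)_{n\in\calN_i}$ satisfy $\sum_{n\in\calN_i}\bfpsi_n^{}\bfpsi_n^*=A_i\brI$.
Let $\calH$ be the orthogonal direct sum of these quotients, which has dimension $D$, and let $w_n:=1/A_i$ for $n\in\calN_i$.

Properties (i) and (iv) of Definition~\ref{def.model} are immediate.
For (ii), let $\calV$ be the span of $\bfPhi_\calK$.
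The vectors $\bfPsi_{\calK\cap\calN_i}$ lie in the image of $\calV\cap\calW_i$ in $\calW_i/\calW_{i-1}$.
This image has dimension $\dim(\calV\cap\calW_i)-\dim(\calV\cap\calW_{i-1})$, and these numbers sum to $\dim(\calV)$.
For (iii), let $i$ be the largest index for which $c_k\neq0$ for some $k\in\calK\cap\calN_i$.
Then $\bfphi_n\in\calW_i$.
Its image in $\calW_i/\calW_{i-1}$ is a nontrivial combination of the linearly independent vectors $\bfPsi_{\calK\cap\calN_i}$, and so is nonzero.
Thus $n\in\calN_i$, and $w_n=1/A_i\geq w_k$ whenever $c_k\neq0$.

Finally, $\frac ND$ is a weighted average of the $A_i$ with positive weights.
If $\bfPhi$ is balanced then $A_i\leq A_1\leq\frac ND$ for all $i$, and so every $A_i$ equals $\frac ND$.

\end{document}
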